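\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A Runge theorem in $\nks$]{A Runge theorem for almost complex surfaces in the nearly K\"ahler $\nks$}
\author{Claude}
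\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact piece of an almost complex surface in the homogeneous nearly K\"ahler $\nks$ is a smooth limit of pieces of closed connected immersed almost complex surfaces. The piece may have any topological type and any number of components, each with non-empty boundary. Thus the closed surfaces, whose expected dimension is zero in every genus, are dense among all local solutions. The proof first solves the equation up to a three-torus of symmetries, and then closes the solution by means of many thin tubes. The resulting surface is nondegenerate because the flow that generates the tubes satisfies a twist inequality.
\end{abstract}

\maketitle

\section*{Introduction}

A strict nearly K\"ahler six-manifold is, up to scale, the link of a cone with holonomy in $G_2$. The cone over a surface is associative exactly when the surface is almost complex, that is, when its tangent planes are invariant under $J$. This is one reason to ask which closed almost complex surfaces such a manifold contains. There are four simply connected homogeneous examples \cite{butruille}. In three of them, $S^6$ and the two twistor spaces, closed almost complex surfaces can be produced from algebraic curves (see \cite{bryant}, \cite{xu}).

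The study of the fourth example, $\nks$, was started by Bolton, Dillen, Dioos and Vrancken \cite{bddv}. They related almost complex surfaces to the $H$-system, found a holomorphic quadratic differential $\Lambda\,dz^2$, and showed that almost complex spheres are totally geodesic. Later the flat surfaces were classified in \cite{dlmv}, and further rigidity theorems were obtained in \cite{hz}. The closed examples in these papers are spheres and tori.

A dimension count also suggests that closed surfaces are scarce. Local solutions form an infinite-dimensional family, but since $c_1=0$ the closed ones have expected dimension zero in every genus. One may therefore ask which local geometries can occur on a closed surface. In this paper we show that, up to an arbitrarily small error, all of them do.

The paper is arranged as follows. Section~1 recalls the nearly K\"ahler structure and the variational description of almost complex surfaces. In Section~2 we study a torus $T$ of automorphisms and the flows of the fields $JX$, where $X$ is a generator of $T$. The main point is a twist inequality for these flows. In Section~3 we extend a given piece of surface to an almost complex surface with monodromy in $T$ and with many thin cylindrical ends. In Section~4 we join this surface to its image under an involution. The twist inequality makes the result nondegenerate, so its monodromy can be made finite. A finite cover then gives our main result.

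\begin{theorem*}
Let $\phi\colon S\to\nks$ be an almost complex immersion of a surface without compact components. Let $K\subset S$ be compact, $l\in\mathbb N$ and $\epsilon>0$. Then there are a closed connected surface $\hat S$, an almost complex immersion $\hat\phi\colon\hat S\to\nks$ and an embedding $\jmath$ of a neighbourhood of $K$ into $\hat S$ such that $\hat\phi\circ\jmath$ is $\epsilon$-close to $\phi$ in $C^l(K)$.
\end{theorem*}

\begin{corollary*}
There is a single sequence of closed connected almost complex surfaces in $\nks$ such that every compact almost complex disc is a smooth limit of discs contained in these surfaces.
\end{corollary*}

The closest earlier result is the Runge theorem of Gournay \cite{gournay} for pseudoholomorphic maps from a fixed closed Riemann surface. It requires pseudoholomorphic spheres in almost every direction. By the sphere theorem of \cite{bddv}, both its hypothesis and its conclusion fail in $\nks$. The idea of removing an error by many small local modifications comes from that paper and from the work of Taubes and Donaldson behind it \cite{taubes}, \cite{donaldson}. Here the modifications are invariant cylinders lying over straight lines, as in tropical geometry \cite{mikhalkin}. Closing a surface by making its monodromy rational is familiar for tori \cite{wente}, \cite{cm}, and the use of Schauder's theorem in gluing follows \cite{kapouleas}.

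The last section contains the corollary and an application to the $H$-system.

\section{Preliminaries}

Let $M=\nks$ be the group of pairs of unit quaternions, with Lie algebra $\g=\im\mathbb H\oplus\im\mathbb H$ and exponential map $\exp$. We identify all tangent spaces with $\g$ by left translation. The nearly K\"ahler structure is then constant:
\[
J(\alpha,\beta)=\tfrac1{\sqrt3}(2\beta-\alpha,\ \beta-2\alpha),\qquad
|(\alpha,\beta)|^2=\tfrac43\bigl(|\alpha|^2+|\beta|^2-\alpha\cdot\beta\bigr).
\]
We regard $\g$ as a complex vector space by means of $J$. For unit quaternions $a,b,c$, the map $(p,q)\mapsto(apc^{-1},bqc^{-1})$ preserves $J$ and the metric $g$. We call these maps automorphisms.

Let $\nabla$ be the Levi-Civita connection and $\omega=g(J\cdot,\cdot)$. Then $d\omega(X,Y,Z)=3g((\nabla_XJ)Y,Z)$, and the identities for $\nabla J$ in \cite[Sections 1 and 2]{bddv} give
\begin{equation}\label{eq:domega}
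\begin{split}
d\omega(JX,Y,Z)&=d\omega(X,JY,Z),\\
|d\omega(X,Y,\cdot)|^2&=3\bigl(|X|^2|Y|^2-g(X,Y)^2-g(JX,Y)^2\bigr).
\end{split}
\end{equation}
Let $F$ be an immersion of an oriented surface with local coordinates $s,t$. By \eqref{eq:domega}, $F$ is almost complex if and only if $d\omega(\cdot,F_s,F_t)=0$. This says that $F$ is a critical point of $\int F^*\omega$.

Fix an area form $\mathrm{vol}$ on the surface. For a small normal field $v$, let $E(v)$ be the $L^2$-gradient at $v$ of the functional $\int(\Exp_Fv)^*\omega$, where $\Exp$ is the Riemannian exponential map. Then $E$ is a first order differential operator, and $E(v)=0$ if and only if $\Exp_Fv$ is almost complex. Its linearization $L$ at $0$ is given by $g(Lv,v')\,\mathrm{vol}=Q(v,v')$, where
\[
Q(v,v')=\bigl(d\omega(v',\nabla_sv,F_t)+d\omega(v',F_s,\nabla_tv)+(\nabla_vd\omega)(v',F_s,F_t)\bigr)\,ds\wedge dt .
\]
Since $d\omega$ is closed, all vector fields $v,v'$ along $F$ satisfy
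\begin{equation}\label{eq:green}
Q(v,v')-Q(v',v)=d\bigl(d\omega(v',v,dF)\bigr).
\end{equation}
In particular $L$ is formally self-adjoint.

If $F_t=JF_s$, the first two terms of $Q$ add up to $d\omega(v',\nabla_sv+J\nabla_tv,F_t)$. The form $d\omega(\cdot,\cdot,F_t)$ is nondegenerate on the normal space. So $L$ is then a Cauchy--Riemann operator followed by a bundle isomorphism, and it is elliptic. A normal field with $Lv=0$ will be called a \emph{Jacobi field}.

\begin{lemma}\label{lem:eta}
Let $v$ be a Jacobi field along an almost complex immersion $F$. Then $\eta=d\omega(v,\cdot,dF)$ is a $(1,0)$-form with values in $(\g^*,J^*)$. Its values annihilate the tangent plane, $|\eta|$ is a constant multiple of $|v|\,|dF|$, and
\[
|\dbar\eta|\le C\,|dF|\,|\eta|
\]
for a universal constant $C$.
\end{lemma}

\begin{proof}
Only the inequality does not follow at once from \eqref{eq:domega}. We claim that $\int Q(v',v)=0$ for every compactly supported field $v'$. For normal $v'$ this follows from \eqref{eq:green}. For tangent $v'$ the integrand vanishes, because reparametrizations of $F$ are almost complex. In a holomorphic coordinate $s+it$ the claim reads
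\[
\int\Bigl(d\omega(v,v'_s+Jv'_t,F_t)+O\bigl(|dF|^2|v|\,|v'|\bigr)\Bigr)\,ds\,dt=0 .
\]
Integration by parts gives the inequality.
\end{proof}

We will also use unique continuation: on a connected Riemann surface, a vector-valued $W^{1,3}$ solution of $|\dbar\eta|\le C|\eta|$ which vanishes on an open set vanishes identically. This follows from the Carleman similarity principle \cite[Section 2.3]{ms}.

\section{The torus action on $\nks$}

As in \cite{mv}, we write points of $M$ as $(q_1q_3^{-1},q_2q_3^{-1})$. The unit quaternions $q_j$ are determined up to a common right factor. A tangent vector is a triple $a_j=q_j^{-1}\dot q_j$, taken modulo triples with equal entries. With indices modulo $3$,
\begin{equation}\label{eq:J}
(Ja)_j=\tfrac1{\sqrt3}(a_{j+1}-a_{j-1}),\qquad
\omega(a,a')=\tfrac2{\sqrt3}\sum_j(a_{j+1}-a_{j-1})\cdot a'_j .
\end{equation}

For $\theta\in\R^3$ let $e^\theta$ be the automorphism $q_j\mapsto e^{\qi\theta_j}q_j$. These automorphisms form the torus $T=\R^3/(2\pi\Z^3+\Z(\pi,\pi,\pi))$. The automorphism $w\colon q_j\mapsto\qj q_j$ is an involution, and $we^\theta w=e^{-\theta}$. Put
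\[
n_j=q_j^{-1}\qi q_j,\qquad x_j=n_{j+1}\cdot n_{j-1},\qquad \tau=\det(n_1,n_2,n_3).
\]
The functions $x=(x_1,x_2,x_3)$ and $\tau$ are well defined on $M$. They determine the triple $(n_j)$ up to rotation, so their common level sets are the orbits of $T$. The involution $w$ preserves $x$ and changes the sign of $\tau$. Moreover
\[
\tau^2=D(x):=1-x_1^2-x_2^2-x_3^2+2x_1x_2x_3 .
\]

The map $x$ is the multi-moment map studied by Dixon \cite{dixon}. Its image $\mathcal P$ is the convex set of positive semidefinite $3\times3$ matrices with unit diagonal. It has four vertices, which are the matrices of rank one. Over them lie four two-tori, on which the $n_j$ are all parallel. Let $M^\circ$ be the complement of these tori. The torus $T$ acts freely on $M^\circ$. On a line through the interior of $\mathcal P$, the order of a zero of the determinant $D$ is the corank of the matrix. So $D$ has a simple zero at every boundary point which is not a vertex.

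The Killing field of $\xi\in\R^3$ is $X_\xi=(\xi_jn_j)_j$. From $\dot n_j=2n_j\times a_j$ we get $\dot x_3=2(n_1\times n_2)\cdot(a_2-a_1)$, and cyclically. Together with \eqref{eq:J} and $\tau^2=D$, this gives
\begin{equation}\label{eq:flow}
dx(JX_\xi)=\tfrac4{\sqrt3}\,\tau\,\xi,\qquad d\tau(JX_\xi)=\tfrac2{\sqrt3}\,dD(\xi).
\end{equation}
We also have $\omega(X_\xi,X_\zeta)=-\frac2{\sqrt3}\det(\xi,\zeta,x)$. By Cartan's formula,
\begin{equation}\label{eq:moment}
d\omega(X_\xi,X_\zeta,Y)=-\tfrac2{\sqrt3}\det(\xi,\zeta,dx(Y)).
\end{equation}

By \eqref{eq:flow}, $\mathcal Z=M^\circ\cap\{\tau=0\}$ is a regular level set of $\tau$. The map $a\mapsto\sum_je^{-2\pi ij/3}a_j$ is a complex linear isomorphism from the tangent space to $\C^3$. It shows that the complex determinant of the three generators of $T$ is a constant multiple of $\tau$. So they form a complex basis where $\tau\neq0$, and there $\ker dx$ is the tangent space of the orbit. Along $\mathcal Z$ they span a complex plane $\mathcal E$, which by \eqref{eq:flow} is not contained in $T\mathcal Z$.

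Every point of $\mathcal Z$ is fixed by exactly one involution in $Tw$, and this involution depends smoothly on the point. Indeed, if $\nu$ is a unit vector orthogonal to all $n_j$, then $q_j\nu q_j^{-1}$ is of the form $e^{\qi\theta_j}\qj$. Uniqueness holds because $T$ acts freely. Conversely, $\tau$ vanishes at every fixed point of an element of $Tw$.

Let $\Phi_s=\Phi_s^\xi$ be the flow of $JX_\xi$. It commutes with $T$ and is reversed by the elements of $Tw$. We call a pair $(y,\xi)$ with $y\in M^\circ$ and $\xi\ne0$ \emph{regular} if the line $x(y)+\R\xi$ meets the interior of $\mathcal P$ and contains no vertex. Fix such a pair and put $\gamma(s)=\Phi_s(y)$.

By \eqref{eq:flow}, $(x,\tau)$ runs along $\gamma$ periodically through the oval $\tau^2=D$ over this line. If $P$ is the period, then
\[
\gamma(s+P)=e^{\Theta}\gamma(s),
\]
where $P$ and $\Theta$ are smooth functions of the line. Differentiating $\Theta$ with respect to parallel displacement of the line, and reducing modulo $\xi$, we obtain an endomorphism $B$ of $\R^3/\R\xi$.

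The orbit crosses $\mathcal Z$ transversally at times $\ell_m=\ell_0+mP/2$. Let $w_m\in Tw$ be the involution which fixes $\gamma(\ell_m)$. Then
\begin{equation}\label{eq:reflect}
w_m\gamma(s)=\gamma(2\ell_m-s),\qquad\text{and hence}\qquad w_m=e^{m\Theta}w_0 .
\end{equation}
Let $N$ be the quotient of $T_yM$ by the span of $X_\xi$ and $JX_\xi$. For $Y\in N$, let $V_Y(s)$ be the component of $d\Phi_s(Y)$ orthogonal to $X_\xi$ and $JX_\xi$. Let $I(Y)\in\R^3/\R\xi$ be the class of $dx(Y)$.

\begin{lemma}\label{lem:linear}
For a regular pair the following hold.
\begin{enumerate}
\item $|V_Y(s)|\le C(1+|s-s'|)\,|V_Y(s')|$ for all $Y$, $s$ and $s'$.
\item The kernel of $I$ consists of the classes of the vectors $X_\zeta$, and
\[
d\omega(X_\xi,V_{X_\zeta},V_Y)=-\tfrac2{\sqrt3}\det(\xi,\zeta,I(Y)).
\]
\item There is a linear map $\Psi\colon N\to\R^3/\R\xi$ with $\Psi(X_\zeta)=2\zeta$ and with the following property. If $V_Y(\ell_m)$ is fixed by $w_m$, then
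\[
\Psi(Y)+m\,BI(Y)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The flow preserves $x$ modulo $\xi$ and preserves the fields $X_\zeta$. So the kernel of $I$ can be computed at a point where $\tau\ne0$, and (2) follows from \eqref{eq:flow} and \eqref{eq:moment}.

Differentiating $\Phi_P(y)=e^\Theta y$ shows that the linearized flow over one period, followed by $e^{-\Theta}$, is the map $Y\mapsto Y+X_{BI(Y)}$ of $N$. Its $k$-th power is $Y\mapsto Y+kX_{BI(Y)}$. This proves (1).

For initial points near $y$, write $w_m=e^{\vartheta_m}w$. By \eqref{eq:reflect}, $\vartheta_m=\vartheta_0+m\Theta$. This function is constant along the flow, and $d\vartheta_m(X_\zeta)=2\zeta$ since $e^\theta w_me^{-\theta}=e^{2\theta}w_m$. Transported to a neighbourhood of $\gamma(\ell_m)$, it is constant on the fixed point set of $w_m$. If $V_Y(\ell_m)$ is fixed by $w_m$, it is tangent to this set, and so $d\vartheta_m(Y)\in\R\xi$. Thus (3) holds with $\Psi=d\vartheta_0$.
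\end{proof}

We call a regular pair \emph{admissible} if it satisfies the twist inequality
\begin{equation}\label{eq:twist}
\det(\xi,c,Bc)>0\qquad\text{for all non-zero }c\in\R^3/\R\xi .
\end{equation}
Then $B$ is invertible. Admissibility is an open condition. It is preserved when $\xi$ is multiplied by any non-zero real number, because $B$ changes sign with $\xi$.

\begin{proposition}\label{prop:twist}
For every $y\in M^\circ$, the vectors $\xi$ for which $(y,\xi)$ is admissible form a non-empty open set.
\end{proposition}

\begin{proof}
We first derive a formula for the left hand side of \eqref{eq:twist}. By continuity we may assume for this purpose that all $x_j<1$ along the orbit.

Write $p=q_1q_3^{-1}=p'+p''\qj$ with $p',p''\in\C$, and put $\psi_2=\arg p''$. Then $2|p''|^2=1-x_2$, and $e^\theta$ adds $\theta_3+\theta_1$ to $\psi_2$. Taking the inner product of $\dot p$ with $\qi p-p\qi$ gives
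\[
(1-x_2)\dot\psi_2=(n_1-n_3)\cdot(a_1-a_3).
\]
Along the flow of $JX_\xi$ this becomes $\sqrt3\,\dot\psi_2=2\xi_2(x_3-x_1)/(1-x_2)+\xi_3-\xi_1$. By \eqref{eq:flow} and cyclic symmetry,
\[
\Theta_{j+1}+\Theta_{j-1}=\oint\beta_j,\qquad
\beta_j=\frac1{4\tau}\Bigl(\frac{2(x_{j+1}-x_{j-1})}{1-x_j}\,dx_j+dx_{j+1}-dx_{j-1}\Bigr).
\]
We parametrize the line as $x+r\xi$, and let $[r_-,r_+]$ be the interval over which it lies in $\mathcal P$. The integral may be taken over a contour around this interval in the complex $r$-plane, with $\tau=\sqrt D$. The contour can be kept fixed when the line is moved.

Let $\mathsf C$ be the symmetric matrix with $\mathsf C_{jj}=1-x_j^2$ and $\mathsf C_{jk}=\frac12(x_l-x_jx_k)$ for distinct $j,k,l$. Using $2\tau\,d\tau=dD$ we find
\begin{align*}
4\tau^3d\beta_1={}&-(1-x_1)(x_2+x_3)\,dx_2\wedge dx_3
+(2x_2^2+x_2x_3-x_1-2)\,dx_3\wedge dx_1\\
&+(2x_3^2+x_2x_3-x_1-2)\,dx_1\wedge dx_2 .
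\end{align*}
The three coefficients are $-2$ times the sum of the second and third rows of $\mathsf C$. Hence $d\Theta(c)=\frac12\oint\tau^{-3}\,\mathsf Cb\,dr$, where $b=\xi\times c$, and
\begin{equation}\label{eq:twistformula}
\det(\xi,c,Bc)=\frac12\oint\frac{\mathsf C(b,b)}{\tau^3}\,dr .
\end{equation}
Here
\[
\mathsf C(b,b)=|b|^2-\tfrac12(b\cdot x)^2-\tfrac12\sum_jx_j^2b_j^2+\sum_jx_jb_{j+1}b_{j-1},
\]
and $b\cdot x$ is constant along the line.

Now let $x=x(y)$. Choose $\delta=\pm1$ such that $k:=1-\delta x_3\ge1$, and take $\xi=(1,\delta,\epsilon)$ with $\epsilon>0$ small. The cubic $D(x+r\xi)$ has leading coefficient $2\delta\epsilon$, and its next coefficient is $-2k+O(\epsilon)$. Therefore
\[
D(x+r\xi)=D_0(r)(1-\lambda r),\qquad \lambda=\delta\epsilon/k+O(\epsilon^2),
\]
with $D_0$ quadratic. Put $f(r)=\mathsf C(b,b)\,(1-\lambda r)^{-3/2}$.

The vectors orthogonal to $\xi$ are given by $b_1=-\frac\mu2+\nu$, $\delta b_2=-\frac\mu2-\nu$, $\epsilon b_3=\mu$, with $\mu,\nu\in\R$. Let primes denote derivatives in $r$. As $\epsilon\to0$ we have, uniformly for $|r|\le3$ and $\mu^2+\nu^2=1$,
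\[
\lambda^2\mathsf C(b,b)\to\frac{2-k}k\mu^2,\qquad
\lambda\,\mathsf C(b,b)'\to-\frac{2-k}k\mu^2,\qquad
\mathsf C(b,b)''=-\frac32\mu^2-2\nu^2 .
\]
It follows that
\[
f''\to-\frac32\mu^2-2\nu^2+\Bigl(\frac{15}4-3\Bigr)\frac{2-k}k\mu^2
=-2\nu^2-\frac{3(3k-2)}{4k}\mu^2<0 .
\]

Fix $\epsilon$ so small that $f''<0$ on $[-3,3]$ for all $b\ne0$. This remains true for nearby $\xi$. Since regular directions are dense, we may thus assume that $(y,\xi)$ is regular. Then $[r_-,r_+]\subset[-3,3]$, and $D_0$ is a positive multiple of $(r-r_-)(r_+-r)$. So $D_0^{-3/2}$ is a negative multiple of $(D_0^{1/2})''$. Two integrations by parts on the contour show that \eqref{eq:twistformula} is a positive multiple of
\[
-\int_{r_-}^{r_+}f''\sqrt{D_0}\,dr>0 .\qedhere
\]
\end{proof}

\section{Almost complex surfaces with cylindrical ends}

A \emph{twisted map} from a surface to $M^\circ$ is a maximal family of locally defined maps, called branches, whose domains cover the surface and any two of which differ locally by an element of $T$. Continuation of a branch along loops defines the \emph{monodromy}, a homomorphism from the first homology group to $T$. As $T$ acts freely by automorphisms, we can speak of twisted almost complex immersions. The normal bundle and the operators $E$ and $L$ of a twisted immersion are well defined.

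Let $u$ be a map from a Riemann surface to $M$, and $A$ a one-form with values in $\R^3$. We put
\[
d_Au=du-X_A(u),\qquad \dbar_Au=(d_Au)^{0,1},
\]
and regard both as forms with values in $\g$. In the left trivialization $T$ acts on $\g$ by unitary maps. For a function $f$ with values in $\R^3$ we have
\[
d_{A-df}(e^{-f}u)=e^{-f}d_Au .
\]
If $A$ is closed and $u$ takes values in $M^\circ$, the maps $e^{-f}u$ with $df=A$ are the branches of a twisted map. It is an almost complex immersion if $\dbar_Au=0$ and $d_Au$ has no zeros.

Let $\phi$ and $K$ be as in the main theorem. Choose a compact surface with boundary $\Sigma_0\subset S$ which contains $K$ in its interior. Attach one connected surface along all its boundary circles, and extend the complex structure. We obtain a closed connected Riemann surface $\Sigma\supset\Sigma_0$ such that $\Sigma\setminus\Sigma_0$ is connected. We begin by extending $\phi$ without requiring $A$ to be closed.

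\begin{lemma}\label{lem:formal}
After $\phi$ is composed with an automorphism arbitrarily close to the identity, there is a smooth pair $(u,A)$ on $\Sigma$ with the following properties: $u$ takes values in $M^\circ$, $\dbar_Au=0$, $d_Au$ has no zeros, and $(u,A)=(\phi,0)$ near $\Sigma_0$.
\end{lemma}

\begin{proof}
The automorphisms act transitively, and $M\setminus M^\circ$ has codimension four. After a generic automorphism, $\phi$ therefore takes values in $M^\circ$ and is transverse to $\mathcal Z$. Since $M$ is simply connected, $\phi$ extends from a neighbourhood of $\Sigma_0$ to a map $u$ on $\Sigma$, which we choose with the same two properties. Let $\Gamma$ be the compact curve $u^{-1}(\mathcal Z)$.

The projection $T\mathcal Z\to TM/\mathcal E$ is onto. So we can make $\dbar u$ take values in $\mathcal E$ along $\Gamma$ by adding a field tangent to $\mathcal Z$ to the normal derivative of $u$. This field can be taken to vanish near $\Sigma_0$, where $\dbar u=0$. We realize the change in a thin neighbourhood of $\Gamma$ by moving $u$ inside the level sets of $\tau$, keeping $u|_\Gamma$ fixed.

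The equation $\dbar_Au=0$ is a complex linear $3\times3$ system for $A^{0,1}$, with right hand side $\dbar u$. Its determinant vanishes only on $\Gamma$, and to first order. On $\Gamma$ the right hand side lies in the image, so the numerators in Cramer's rule vanish there too. Hence there is a unique smooth solution $A$, and it vanishes near $\Sigma_0$.

On $\Gamma$ we have $d\tau(d_Au)=d(\tau\circ u)\ne0$. Away from $\Gamma$ the kernel of $dx$ contains no complex line, so $d_Au$ vanishes exactly where $d(x\circ u)$ does. This is a condition of codimension six. We remove its solutions by a small perturbation of $u$ supported away from $\Gamma\cup\Sigma_0$, and solve for $A$ again.
\end{proof}

Our aim is to concentrate $dA$ at finitely many points. We identify the punctured unit disc with the half-cylinder $s\ge0$ by $z=e^{-s-it}$. For $A=\xi\,dt$, the equation $\dbar_Au=0$ reads
\begin{equation}\label{eq:end}
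u_s+Ju_t=JX_\xi(u).
\end{equation}
Its solutions which do not depend on $t$ are the orbits of $\Phi^\xi$.

All H\"older norms below have exponent $\alpha=1/2$. We write $\|v\|_\delta$ for the $C^{1,\alpha}$ norm of $e^{\delta s}v$ on the half-cylinder. If $U$ is a $\g$-valued function with Fourier series $\sum_nU_nz^n$ on the unit circle, we put $\Pi U=\sum_{n\ge0}U_nz^n$. In the rest of this section $\rho>0$ is a small parameter, and constants do not depend on $\rho$.

\begin{lemma}\label{lem:end}
Fix $C_0$ and let $\rho$ be small. Let $y\in M$ and $|\xi|\le C_0\rho^2$, and let $H$ be a holomorphic $\g$-valued function on the unit disc with $\|H\|_{C^{1,\alpha}}\le C_0\rho$. Then \eqref{eq:end} has a solution $\Phi_s^\xi(y')\exp v(s,t)$ with
\[
\dist(y,y')\le C\rho,\qquad \|v-(H-H(0))\|_{3/4}\le C\rho^2 .
\]
On the annulus $\frac14\le|z|\le1$ it equals $y\exp U$, where $\Pi U=H$ and $\|U-H\|_{C^{1,\alpha}}\le C\rho^2$. The function $U$ depends continuously on $(y,\xi,H)$.
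\end{lemma}

\begin{proof}
Take $c\in\g$ and a holomorphic function $h$ with $h(0)=0$, both of size $O(\rho)$. Put $y'=y\exp c$, $\gamma(s)=\Phi_s(y')$ and $G(v)=(1-e^{-\operatorname{ad}v})/\operatorname{ad}v$. For the map $\gamma\exp v$, equation \eqref{eq:end} becomes $v_s+Jv_t=R(v)$, where
\[
R(v)=(1-G(v))v_s+J(1-G(v))v_t+JX_\xi(\gamma\exp v)-e^{-\operatorname{ad}v}JX_\xi(\gamma).
\]
Thus $R(v)=O(|v|\,|\nabla v|+|\xi|\,|v|)$.

For $0<\delta<1$, the operator $\partial_s+J\partial_t$ has a bounded right inverse $\mathcal G$ on the H\"older spaces of weight $\delta$. We normalize it by requiring the modes $z^n$, $n\ge1$, to vanish at $s=0$. On a ball of radius $O(\rho)$ the map $v\mapsto h+\mathcal GR(v)$ has Lipschitz constant $O(\rho)$. It therefore has a fixed point, with $\|v-h\|_{3/4}\le C\rho^2$.

A change of $y'$ or $\xi$ changes $\gamma(s)$ by at most $Ce^{s/4}$ times as much, and $\gamma$ enters $R$ only through terms containing a factor $v$. So, in the norm $\|\cdot\|_{1/2}$, the function $v-h$ is continuous in all the data and has Lipschitz constant $O(\rho)$ in $(c,h)$.

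On the unit circle $\exp U=\exp c\,\exp v$. Hence $\Pi U-(c+h)$ has size $O(\rho^2)$ and Lipschitz constant $O(\rho)$ in $c+h$. A second contraction argument determines $c+h=H+O(\rho^2)$ such that $\Pi U=H$.
\end{proof}

\begin{proposition}\label{prop:ends}
For all small $\rho$ there are finitely many points $p_k\in\Sigma\setminus\Sigma_0$, at least two, and a twisted almost complex immersion $F^\rho$ of $\Sigma^*=\Sigma\setminus\{p_k\}$ with the following properties.
\begin{enumerate}
\item On $\Sigma_0$ it has a single-valued branch, which tends to $\phi$ in $C^\infty(K)$ as $\rho\to0$.
\item On a half-cylinder around $p_k$ it is given by $e^{-t\xi_k}\bigl(\gamma_k(s)\exp v_k(s,t)\bigr)$. Here $\gamma_k$ is an orbit of $\Phi^{\xi_k}$, and $v_k$ and all its derivatives are $O(e^{-3s/4})$.
\item The pairs $(\gamma_k(0),\rho^{-2}\xi_k)$ lie in a fixed compact set of admissible pairs.
\end{enumerate}
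\end{proposition}

\begin{proof}
Let $(u,A)$ be the pair of Lemma~\ref{lem:formal}.

\textbf{Step 1: decomposition of $dA$.} At each point of $\Sigma$, the vectors $\xi$ for which $X_\xi(u)$ lies in the complex line $\operatorname{im}d_Au$ form a proper subspace of $\R^3$. By Proposition~\ref{prop:twist} there is a basis of admissible vectors outside this subspace. The same vectors, and their negatives, serve at nearby points. A partition of unity therefore gives a finite decomposition
\[
dA=-2\pi\sum_i\sigma_i\,\xi^i .
\]
Here $\xi^i\in\R^3$, and $\sigma_i\ge0$ is a smooth two-form with compact support in $\Sigma\setminus\Sigma_0$. On this support $(u,\xi^i)$ is admissible and $X_{\xi^i}(u)\notin\operatorname{im}d_Au$.

By adding cancelling pairs of terms we arrange that $\xi^1,\xi^2,\xi^3$ form a basis, and that $\sigma_1,\sigma_2,\sigma_3$ are positive on a disc $\mathcal O$ where $\tau\circ u\neq0$.

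Consider the map $(v,b)\mapsto\dbar_{A+b}(u\exp v)$, where $v\in C^{1,\alpha}(\Sigma,\g)$ and $b$ is a smooth one-form with compact support in $\mathcal O$. Its derivative in $v$ at the origin is a real linear Cauchy--Riemann operator. Its derivative in $b$ attains every smooth $(0,1)$-form with compact support in $\mathcal O$. By unique continuation, no non-zero element of the cokernel of the first operator vanishes on $\mathcal O$. So we can restrict $b$ to a finite-dimensional space in such a way that the total derivative maps onto $C^\alpha$. We write $db=-2\pi\sum_ih_i(b)\sigma_i\xi^i$, with $h_i=0$ for $i>3$.

\textbf{Step 2: the punctures.} Fix a finite holomorphic atlas and a large constant $\kappa$. Choose points $p_k$, each with a type $i(k)$ and with $p_k\in\operatorname{supp}\sigma_{i(k)}$, such that
\[
\kappa\rho^2\sum_{i(k)=i}\delta_{p_k}\longrightarrow\sigma_i\qquad\text{weakly as }\rho\to0,
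\]
and such that the coordinate discs of radius $2\rho$ around them are disjoint. For large $\kappa$ this can be done by selecting, in each cell of size $\sqrt\rho$, the required number of points from a grid whose mesh is a fixed multiple of $\rho$. Let $\Delta_k$ be the disc of radius $\rho$ around $p_k$. We rescale its coordinate to a coordinate $z=e^{-s-it}$ on the unit disc.

For $i=i(k)$ put
\[
\xi_k(b)=\kappa\rho^2\bigl(1+h_i(b)(p_k)+c_i(b)\bigr)\xi^i .
\]
Here $c_i=0$ for $i>3$, and the affine functions $c_1,c_2,c_3$ are determined by $\sum_k\xi_k(b)=0$. They tend to zero with $\rho$, because $d(A+b)$ has integral zero.

Let $\chi$ be a radial cut-off function which is $0$ for $|z|\le\frac14$ and $1$ for $|z|\ge\frac12$. Let $\Omega_\rho(b)$ be equal to $\xi_k(b)\,d(\chi\,dt)$ on $\Delta_k$ and to zero elsewhere. These forms are uniformly bounded, have integral zero, and converge weakly to $d(A+b)$.

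The coexact primitive of $\Omega_\rho(b)-d(A+b)$ is bounded in every $W^{1,p}$ with $p<\infty$, and tends to zero in $C^\alpha$. It is closed near $\Sigma_0$. Since $\Sigma\setminus\Sigma_0$ is connected, $H^1(\Sigma)\to H^1(\Sigma_0)$ is onto. So we can subtract a closed form, depending linearly and boundedly on the primitive, to make it vanish on $\Sigma_0$. Adding $A+b$ gives smooth forms $A_\rho(b)$, affine in $b$, with
\[
dA_\rho(b)=\Omega_\rho(b),\qquad A_\rho(b)|_{\Sigma_0}=0,\qquad A_\rho(b)\to A+b\ \text{ in }C^\alpha .
\]
On $\Delta_k$ we have $A_\rho(b)=\xi_k(b)\chi\,dt+df_k$ with $f_k(p_k)=0$. The functions $f_k$ are bounded in $C^{1,\alpha}$ with respect to a fixed metric on $\Sigma$.

\textbf{Step 3: a fixed point problem.} The maps $(v,b)\mapsto\dbar_{A_\rho(b)}(u\exp v)$ converge in $C^1$ to the map of Step~1. We apply the inverse function theorem on a complement of the kernel of its derivative. For every $(0,1)$-form $\psi$ with $\|\psi\|_{C^\alpha}\le\rho^{1/4}$ we obtain a solution $(\hat u,b)$ of
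\[
\dbar_{A_\rho(b)}\hat u=\psi .
\]
It depends continuously on $\psi$. As $\rho\to0$ it tends to $(u,0)$ in $C^{1,\alpha}$, uniformly in $\psi$.

Put $y_k=\hat u(p_k)$ and $\xi_k=\xi_k(b)$. On $\Delta_k$ write $e^{-f_k}\hat u=y_k\exp\hat U_k$. In the coordinate $z$ we have $\|\hat U_k\|_{C^{1,\alpha}}=O(\rho)$. Let $U_k$ be given by Lemma~\ref{lem:end} for the data $y_k$, $\xi_k$ and $H_k=\Pi\hat U_k$. Put $\tilde U_k=H_k+\chi(U_k-H_k)$, and define
\[
\mathcal T(\psi)=e^{f_k}\,\dbar_{\xi_k\chi\,dt}\bigl(y_k\exp\tilde U_k\bigr)\quad\text{on }\Delta_k,
\qquad \mathcal T(\psi)=0\quad\text{elsewhere}.
\]
This form vanishes for $|z|\ge\frac12$. Since $H_k$ is holomorphic, its $C^\alpha$ norm in the coordinate $z$ is $O(\rho^2)$. Its $C^\alpha$ norm on $\Sigma$ is therefore $O(\rho^{1-\alpha})=O(\rho^{1/2})$.

So $\mathcal T$ maps the ball of radius $\rho^{1/4}$ continuously into itself. For fixed $\rho$ its image is bounded in $C^1$, by interior regularity of $H_k$ and $U_k$. By Schauder's theorem it has a fixed point.

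At the fixed point, $\hat U_k$ and $\tilde U_k$ have the same image under
\[
U\mapsto\bigl(\dbar_{\xi_k\chi\,dt}(y_k\exp U),\ \Pi U\bigr).
\]
On a ball of radius $O(\rho)$ in $C^{1,\alpha}$, this map differs from the linear isomorphism $U\mapsto(\dbar U,\Pi U)$ by a map with Lipschitz constant $O(\rho)$. Hence $\hat U_k=\tilde U_k$. In particular $e^{-f_k}\hat u$ agrees for $|z|\ge\frac12$ with the solution $u_k=\gamma_k\exp v_k$ of Lemma~\ref{lem:end}.

On each punctured disc we now replace $(\hat u,A_\rho(b))$ by $(e^{f_k}u_k,\ \xi_k\,dt+df_k)$. The result is a pair $(u^\rho,A^\rho)$ on $\Sigma^*$ with $dA^\rho=0$ and $\dbar_{A^\rho}u^\rho=0$. Property (3) holds by construction, and it shows that $u^\rho$ takes values in $M^\circ$. Let $F^\rho$ be the associated twisted map. Elliptic regularity gives its smoothness and properties (1) and (2).

\textbf{Step 4: $F^\rho$ is an immersion.} Outside the discs, $d_{A^\rho}u^\rho$ is uniformly close to $d_Au$, which has no zeros.

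Let $a_k$ be the value of $d_Au$ on the first coordinate vector at $p_k$, before rescaling. Convergence in $C^{1,\alpha}$ gives $H_k'(z)=\rho(a_k+o(1))$, uniformly in $k$ and $z$. Since $\rho^2|z|^{3/4}=o(\rho^2+\rho|z|)$, Lemma~\ref{lem:end} yields
\begin{equation}\label{eq:tangent}
\partial_su_k=JX_{\xi_k}(\gamma_k(s))-\rho z\,a_k+o(\rho^2+\rho|z|).
\end{equation}
The first term has length comparable to $\rho^2$.

If $|z|\ge\rho^2$, then $s\le2|\log\rho|$, so $\gamma_k(s)$ is at distance $o(1)$ from $u(p_k)$. By Step~1 the complex lines of the first two terms then make an angle which is bounded away from zero. If $|z|\le\rho^2$, the first term dominates. In both cases $\partial_su_k\ne0$.
\end{proof}

The next lemma uses the fact that ends in three independent directions fill the disc $\mathcal O$.

\begin{lemma}\label{lem:nodecay}
For small $\rho$, every Jacobi field of $F^\rho$ which is $O(e^{-s/2})$ on all ends vanishes.
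\end{lemma}

\begin{proof}
Suppose that non-zero fields of this kind exist for a sequence $\rho\to0$. Let $\eta$ be the associated forms of Lemma~\ref{lem:eta}, written along $u^\rho$ by means of the action of $T$. We use a fixed metric on $\Sigma$, and let $r$ be the distance to the nearest puncture. By \eqref{eq:tangent}, $|d_{A^\rho}u^\rho|+|A^\rho|\le C(1+\rho^2/r)$. Hence
\[
|\dbar\eta|\le C(1+\rho^2/r)\,|\eta| .
\]
For each fixed $\rho$ we have $\eta=O(r^{-1/2})$. So $\dbar\eta$ is integrable, and it is the distributional derivative of $\eta$ on all of $\Sigma$.

Put $W=1+(\rho^3/r)^{1/2}$ and normalize so that $\sup|\eta|/W=1$. The functions $W$ are bounded in $L^3$. Write $\dbar\eta=\varphi_1+\varphi_2$, with $|\varphi_1|\le C|\eta|$ and $|\varphi_2|\le C\rho^2W/r$. Then
\[
\eta=\eta_0+\mathcal K\varphi_1+\mathcal K\varphi_2 .
\]
Here $\eta_0$ is the $L^2$-projection of $\eta$ to the holomorphic forms, and $\mathcal K$ is the Green operator of $\dbar$, whose kernel is $O(1/\dist)$. The first two terms are bounded in $W^{1,3}$. Along a subsequence their sum converges uniformly to some $\eta_\infty\in W^{1,3}$.

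We estimate $\mathcal K\varphi_2$ at a given point. Outside the discs $|\varphi_2|\le C\rho$, which contributes $O(\rho)$. On each disc $\int|\varphi_2|=O(\rho^3)$. As the discs are $\rho$-separated, those at distance at least $\rho$ from the point contribute $O(\rho)$ in total. The boundedly many remaining discs contribute at most
\[
C\rho^2\bigl(1+\log_+(\rho/r)+(\rho^3/r)^{1/2}\bigr)\le C\rho\,W .
\]
Therefore $\sup|\eta-\eta_\infty|/W\to0$. It follows that $\eta_\infty\ne0$ and $|\dbar\eta_\infty|\le C|\eta_\infty|$.

On the circle $|z|=\rho^2$ in $\Delta_k$ the weight $W$ is bounded. By \eqref{eq:tangent}, the tangent plane there is at distance $o(1)$ from the complex line of $X_{\xi^{i(k)}}(u(p_k))$. The form $\eta$ annihilates the tangent plane, and the points of each of the types $1,2,3$ become dense in $\mathcal O$. So on $\mathcal O$ the form $\eta_\infty$ annihilates $X_{\xi^i}$ and $JX_{\xi^i}$ for $i=1,2,3$. These six vectors form a basis. Thus $\eta_\infty$ vanishes on $\mathcal O$, which contradicts unique continuation.
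\end{proof}

\section{Closed almost complex surfaces}

The $k$-th end of $F^\rho$ is asymptotic to the twisted almost complex cylinder $e^{-t\xi_k}\gamma_k(s)$. We trivialize the normal bundle of this cylinder by a unitary frame which is parallel along $\gamma_k$ for the natural Hermitian connection and is transported by $e^{-t\xi_k}$. The Jacobi equation of the cylinder then takes the form
\begin{equation}\label{eq:model}
v_s+Jv_t+\Xi_k(s)v=0 .
\end{equation}
Multiplying $\xi_k$ by a positive number only rescales the parameters of the cylinder. So $\Xi_k=O(\rho^2)$ by Proposition~\ref{prop:ends}(3). The fields $V_Y$ of Lemma~\ref{lem:linear} come from variations of the orbit, so they solve \eqref{eq:model}. They form a four-dimensional space, and hence they are all the solutions which do not depend on $t$.

We now fix $\rho$ so small that $|\Xi_k|\le\frac14$, that Lemma~\ref{lem:nodecay} holds, and that $F=F^\rho$ is as close to $\phi$ on $K$ as we wish. From here on constants may depend on $\rho$, but not on the large integer $m$. We give $\Sigma^*$ a conformal metric which is cylindrical on the ends, and put $s=0$ off the ends.

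Let $\ell_{k,m}$ and $w_{k,m}$ be the crossing times and involutions of $\gamma_k$. The numbers $\ell_{k,m}$ are comparable to $m$. Truncate the $k$-th end at $s=\ell_{k,m}+1$, and cut off $v_k$ between $s=\ell_{k,m}-2$ and $s=\ell_{k,m}-1$. Take two copies of the truncated surface. On the first use the twisted map just obtained, and on the second its composition with $w$. For $|s-\ell_{k,m}|<1$, identify $(s,t)$ in the first copy with $(2\ell_{k,m}-s,-t)$ in the second. By \eqref{eq:reflect},
\[
w_{k,m}\,e^{-t\xi_k}\gamma_k(s)=e^{t\xi_k}\gamma_k(2\ell_{k,m}-s),
\]
so the two twisted maps agree on the overlap.

We obtain a closed connected Riemann surface $S_m$, a holomorphic isometric involution $\iota$ which exchanges the two copies, and a twisted immersion $F_m$ with
\[
F_m\circ\iota=w\circ F_m .
\]
The involution lifts to the normal bundle and commutes with the operators $E_m$ and $L_m$ of $F_m$. The local geometry of $F_m$ is bounded independently of $m$, and
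\begin{equation}\label{eq:error}
\|E_m(0)\|_{C^\alpha}\le Ce^{-c_0m}
\end{equation}
for some $c_0>0$. For large $m$ the operator $L_m$ is elliptic and self-adjoint.

\begin{proposition}\label{prop:gap}
For large $m$, the operator $L_m$ has no eigenvalue in $[-m^{-10},m^{-10}]$ on $\iota$-invariant normal fields.
\end{proposition}

\begin{proof}
Suppose that $L_mv^m=\lambda_mv^m$ along a sequence $m\to\infty$, with $v^m$ invariant and $|\lambda_m|\le m^{-10}$. Normalize so that the maximum of $|v^m|/(1+s)^2$ on the first half of $S_m$ is $1$. By elliptic estimates, $|\nabla v^m|\le C(1+s)^2$ there.

\textbf{Step 1: the field on a neck.} We drop the index $k$ and write $\ell=\ell_{k,m}$. Identify the normal bundle on the neck with that of the asymptotic cylinder. By Proposition~\ref{prop:ends}(2), the coefficients of the two operators differ by $O(e^{-3s/4})$ for $s\le\ell$. Hence
\[
v^m_s+Jv^m_t+\Xi(s)v^m=O(e^{-2s/3}+m^{-8})\qquad(0\le s\le\ell).
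\]
The reflected estimate holds for $\ell\le s\le2\ell$.

Let $\bar v(s)$ be the mean of $v^m$ over $t$, and define $Y^m\in N$ by $V_{Y^m}(\ell)=\bar v(\ell)$. Integrating the equation for $\bar v$ backwards from $\ell$ and using Lemma~\ref{lem:linear}(1), we get $\bar v-V_{Y^m}=O(e^{-2s/3}+m^{-6})$ on $[0,\ell]$.

On functions of mean zero, $\partial_s+J\partial_t$ has a Green kernel whose norm on $L^2(S^1)$ is at most $e^{-|s-s'|}$. On $[0,2\ell]$ the weight $W(s)=e^{-s/2}+e^{-(2\ell-s)/2}+m^{-8}$ satisfies $\int e^{-|s-s'|}W(s')\,ds'\le\frac83W(s)$. Since $|\Xi|\le\frac14$, the term containing $\Xi$ can be absorbed. As $v^m$ is bounded at $s=0$ and at $s=2\ell$, we find $\|v^m-\bar v\|_{L^2(S^1)}\le CW$. Altogether,
\begin{equation}\label{eq:neck}
\|v^m(s,\cdot)-V_{Y^m}(s)\|_{L^2(S^1)}\le C(e^{-s/2}+m^{-6})\qquad(0\le s\le\ell).
\end{equation}

Invariance under $\iota$ means that $v^m(\ell,-t)=dw_m\,v^m(\ell,t)$. So $V_{Y^m}(\ell)$ is fixed by $w_m$, and Lemma~\ref{lem:linear}(3) gives
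\begin{equation}\label{eq:match}
\Psi(Y^m)+m\,BI(Y^m)=0 .
\end{equation}

\textbf{Step 2: the limit.} Taking $s=0$ in \eqref{eq:neck} shows that the vectors $Y_k^m$ are bounded. By \eqref{eq:neck}, Lemma~\ref{lem:linear}(1) and elliptic estimates, $|v^m|\le C(1+s)$. The maximum in our normalization is therefore attained in a fixed compact subset of $\Sigma^*$.

Along a subsequence, $Y_k^m\to Y_k$ and $v^m$ converges locally smoothly to a non-zero Jacobi field $v$ of $F$. On the $k$-th end $\|v-V_{Y_k}\|_{L^2(S^1)}\le Ce^{-s/2}$.

Since $B_k$ is invertible, \eqref{eq:match} implies $I(Y_k)=0$. By Lemma~\ref{lem:linear}(2), $Y_k=X_{\zeta_k}$ for some $\zeta_k\in\R^3/\R\xi_k$. Using \eqref{eq:match} once more, we obtain
\begin{equation}\label{eq:limit}
m\,I(Y_k^m)\to c_k,\qquad\text{where}\quad B_kc_k=-2\zeta_k .
\end{equation}

\textbf{Step 3: the twist.} Integrate \eqref{eq:green}, for the fields $v^m$ and $v$, over the part of $\Sigma^*$ bounded by the circles $s=\ell_{k,m}-2$. On this part $F_m=F$. The interior integral is $\lambda_m\int g(v^m,v)\,\mathrm{vol}=O(m^{-7})$.

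On the $k$-th boundary circle, $F_t=-X_{\xi_k}$ and $v=V_{X_{\zeta_k}}$ up to exponentially small errors. Both are bounded, and $v^m=V_{Y_k^m}+O(m^{-6})$ in $L^2$. Lemma~\ref{lem:linear}(2) therefore gives
\[
\sum_k\det\bigl(\xi_k,\zeta_k,I(Y_k^m)\bigr)=O(m^{-6}).
\]
We multiply by $m$ and use \eqref{eq:limit}. In the limit,
\[
\sum_k\det(\xi_k,c_k,B_kc_k)=0 .
\]
By the twist inequality \eqref{eq:twist}, all $c_k$ vanish. So all $Y_k$ vanish, and $v=O(e^{-s/2})$ on every end. This contradicts Lemma~\ref{lem:nodecay}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\phi\colon S\to\nks$ be an almost complex immersion of a surface without compact components. Let $K\subset S$ be compact, $l\in\mathbb N$ and $\epsilon>0$. Then there are a closed connected surface $\hat S$, an almost complex immersion $\hat\phi\colon\hat S\to\nks$ and an embedding $\jmath$ of a neighbourhood of $K$ into $\hat S$ such that $\hat\phi\circ\jmath$ is $\epsilon$-close to $\phi$ in $C^l(K)$.
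\end{theorem}

\begin{proof}
The area of $S_m$ is $O(m)$. By Proposition~\ref{prop:gap} and local Schauder estimates, $L_m$ is invertible on invariant fields, and
\begin{equation}\label{eq:inverse}
\|L_m^{-1}\|_{C^\alpha\to C^{1,\alpha}}\le Cm^{11}.
\end{equation}
For small $v$ and $v'$, the remainder $R_m(v)=E_m(v)-E_m(0)-L_mv$ satisfies
\begin{equation}\label{eq:quadratic}
\|R_m(v)-R_m(v')\|_{C^\alpha}\le C\bigl(\|v\|_{C^{1,\alpha}}+\|v'\|_{C^{1,\alpha}}\bigr)\|v-v'\|_{C^{1,\alpha}} .
\end{equation}

Before solving the equation we adjust the monodromy. Regard $\Sigma_0$ as a subset of the first copy in $S_m$. Let $\mathcal H$ be the group of homomorphisms $\mu\colon H_1(S_m;\Z)\to T$ which are trivial on the image of $H_1(\Sigma_0;\Z)$ and satisfy $\mu\circ\iota_*=\mu^{-1}$. It contains the monodromy of $F_m$. It is a compact abelian Lie group, so its elements of finite order are dense.

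The Lie algebra of $\mathcal H$ consists of the harmonic $\R^3$-valued one-forms $a$ which are exact on $\Sigma_0$ and satisfy $\iota^*a=-a$. If we multiply the branches of $F_m$ by $e^{f}$, where $df=a$, we obtain a twisted map with the same symmetry under $\iota$. In this way all nearby elements of $\mathcal H$ occur as monodromies. For sufficiently small $a$, depending on $m$, the estimates \eqref{eq:error}, \eqref{eq:inverse} and \eqref{eq:quadratic} remain valid with twice the constants.

Join fixed points of $\iota$ on two different necks by a path in the first half which avoids $\Sigma_0$, and return along its image under $\iota$. The Poincar\'e dual of this cycle, multiplied by any vector of $\R^3$, is an allowed form $a$. So the monodromy around the first of these necks can be moved freely. We first make it a topological generator of $T$, and then pass to a very close element $\mu\in\mathcal H$ of finite order. The image of $\mu$ is then a finite subgroup of $T$ which is as dense as we wish. We keep the notation $F_m$ for the twisted immersion with this monodromy.

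By \eqref{eq:error}, \eqref{eq:inverse} and \eqref{eq:quadratic}, for large $m$ the map
\[
v\mapsto-L_m^{-1}\bigl(E_m(0)+R_m(v)\bigr)
\]
is a contraction of the ball of radius $e^{-c_0m/2}$ in the invariant $C^{1,\alpha}$ fields. Its fixed point $v$ is smooth, and $\Exp_{F_m}v$ is a twisted almost complex immersion with monodromy $\mu$. By interior estimates, its branch on $\Sigma_0$ tends to that of $F$ in $C^\infty(K)$ as $m\to\infty$.

Let $\hat S\to S_m$ be the connected finite covering defined by the kernel of $\mu$. On $\hat S$ the twisted map has a single-valued branch $\hat\phi$, which is an almost complex immersion. Each component of $\Sigma_0$ lifts to $\hat S$. On these lifts $\hat\phi$ equals the branch just considered, composed with the elements of a coset of the image of $\mu$. For each component we choose a lift for which this element is close to the identity. The chosen lifts define $\jmath$.
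\end{proof}

\section{Applications}

By a compact almost complex disc we mean the restriction to the closed unit disc of an almost complex immersion of a larger disc.

\begin{corollary}\label{cor:universal}
There is a sequence of almost complex immersions $\phi_n\colon\hat S_n\to\nks$ of closed connected surfaces with the following property. For every compact almost complex disc $\phi$ there are embeddings $\jmath_n$ of the disc into $\hat S_n$ such that $\phi_n\circ\jmath_n\to\phi$ smoothly.
\end{corollary}

\begin{proof}
The compact almost complex discs form a separable metric space in the $C^\infty$ topology. Choose a dense sequence, and apply Theorem~\ref{thm:main} to the disjoint union of its first $n$ terms, with $l=n$ and $\epsilon=1/n$.
\end{proof}

In particular, closedness imposes no pointwise restriction. If a closed condition on finite jets holds at all points of all closed almost complex surfaces, then it holds on every almost complex surface. This applies, for instance, to any equation or weak inequality between continuous functions of the curvature, the second fundamental form and its derivatives. In the $G_2$-cone over $\nks$, the theorem says that every compact piece of an associative cone, away from the vertex, is a limit of pieces of associative cones with closed immersed link.

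We next return to the $H$-system
\begin{equation}\label{eq:H}
f_{ss}+f_{tt}=-\tfrac4{\sqrt3}\,f_s\times f_t .
\end{equation}
By \cite[Section 3]{bddv}, its solutions with $df$ nowhere zero on a simply connected domain correspond to the almost complex immersions $(p,q)$ of that domain, up to congruence. The differential $df$ is $p^{-1}dp$ composed with a rotation of the tangent planes by $2\pi/3$.

\begin{corollary}
Let $f$ be a solution of \eqref{eq:H} near the closed unit disc, with $df$ nowhere zero. Then $f$ is a smooth limit on the disc of solutions associated with closed almost complex surfaces. This holds in particular for every conformally immersed disc of constant mean curvature $-2/\sqrt3$ in $\R^3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the almost complex immersion associated with $f$, on a slightly larger disc. The induced complex structures converge smoothly to the given one. By solving the Beltrami equation we make the embeddings holomorphic, changing them by diffeomorphisms which tend to the identity. The forms $p^{-1}dp$ then converge smoothly, and so do the associated solutions after translation.
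\end{proof}

\begin{remark}
The genus of $\hat S$ cannot be prescribed. A sphere is totally geodesic by \cite{bddv}. If $\Lambda\,dz^2$ has $k\geq1$ isolated zeros in the interior of $K$, they persist under approximation, and the genus of $\hat S$ is at least $1+k/4$.
\end{remark}

\begin{remark}
The surfaces of Theorem~\ref{thm:main} are immersed without branch points. We do not prove that they can be chosen embedded, or that the condition $\Lambda=0$ can be preserved.
\end{remark}

\end{document}
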